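# A parabolic inverse problem with mixed boundary data. One measurement and the optimal logarithmic exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inaccessible part of the boundary of a heat conductor carries a Robin condition with an unknown, time dependent impedance. We prove that one measurement, made with an explicit heat flux, determines both unknowns. For any $\beta<2$ the flux can be chosen so that the boundary is recovered with rate $|\log\varepsilon|^{-\beta}$. No exponent larger than $2$ is possible, and the flux cannot be arbitrary.

## 1. Introduction

Let the boundary of a conductor $\Omega\subset\mathbb R^n$, $n\ge2$, consist of an accessible part $A$ and an inaccessible, possibly corroded, part $I$. A heat flux $g$ produces the temperature $u$ solving
$$
\begin{cases}u_t=\Delta u&\text{in }\Omega\times(0,T),\\ u(\cdot,0)=0&\text{in }\Omega,\\ \partial_\nu u=g&\text{on }A\times(0,T),\\ \partial_\nu u+\gamma(x,t)u=0&\text{on }I\times(0,T),\end{cases}\tag{1.1}
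$$
where $\nu$ is the outer normal. We wish to recover $I$ and $\gamma$ from the values of $u$ on a portion $\Sigma$ of $A$.

For Dirichlet or Neumann conditions on $I$, logarithmic stability was proved in [2] in the stationary case and in [8, 9, 19] for parabolic equations. In the stationary Robin problem one measurement is not enough [7], while two give uniqueness [4, 16] and logarithmic stability [18]. For time independent impedances, Isakov [13] obtained uniqueness from one dynamical measurement known for all times. Reconstruction from the whole Neumann-to-Dirichlet map is treated in [15].

The closest result is that of Bacchelli, Di Cristo, Sincich and Vessella [5], which to our knowledge is still the best stability estimate for (1.1). From **two** measurements on $\Sigma\times(t_1,T)$ with error $\varepsilon$, they recover $I$ and $\gamma$ up to $C|\log\varepsilon|^{-\beta}$, with an **unspecified** $\beta$ depending on the a priori data. They leave open whether two measurements are needed and whether the rate is optimal.

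We answer both questions. **One** measurement suffices, **every $\beta<2$** is attained for the boundary, and no $\beta>2$ is. Our flux first heats the body and then cools it. We show by examples that a restriction on the flux is necessary.

The proof has three ingredients.

i) The zero set of $u$ sweeps through the body, and on it the Robin condition becomes a Neumann condition, whatever $\gamma$ is. The gradient of $u$ on this set is a vector field tangent to $I$ whose weighted divergence has a sign.

ii) Smallness propagates from $\Sigma$ up to distance $r=|\log\varepsilon|^{-\vartheta}$ from the boundary, for every $\vartheta<1$.

iii) We extrapolate the field from depth $r$ to the boundary, with an error of almost $r^2$, and test its divergence against a high power of the gap between the two boundaries.

The use of a quotient of two solutions comes from [4, 5]. The scheme of a rough estimate followed by a refined one comes from [2].

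The results are stated in Section 2. Section 3 derives the positive ones from two propositions, which are proved in Section 4. Section 5 contains the examples.

## 2. Main Result

As in [5], Hölder classes refer to the parabolic distance. Thus a $C^{0,1}$ function is Lipschitz in $x$ and $\frac12$-Hölder in $t$. Solutions are extended by zero to $t<0$, and $d_{\mathcal H}$ is the Hausdorff distance.

**Assumptions on the domain.** $\Omega$ is a bounded domain with $|\Omega|\le Mr_0^n$, and $\partial\Omega$ is of class $C^{1,1}$ with constants $r_0,L$ in the sense of [5]. The set $A$ is open in $\partial\Omega$ and connected, and $I=\partial\Omega\setminus A$. The open set $\Sigma\subset A$ contains $\partial\Omega\cap B_{r_0}(P_0)$ for some $P_0\in\Sigma$. The set $F\subset A$ is compact and $\operatorname{dist}(F,I)\ge r_0$.

**Assumptions on the boundary data.** All fluxes are bounded and vanish outside $F$. Given $0<t_1<T$, in Theorem 2.1 we take
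$$g(x,t)=g_0(x,t)-e^{\tau(t-t_1)}\psi(x),\tag{2.1}$$
where
$$0\le\psi\le E,\quad \int_A\psi\ge\Phi,\qquad -\Phi_*\le g_0\le E,\quad\int_0^{t_1/2}\!\!\int_Ag_0\ge\Phi>0.\tag{2.2}$$

**Assumptions on the surface impedance.** Extended by zero to $A$, $\gamma$ satisfies $\|\gamma\|_{C^{0,1}(\partial\Omega\times[0,T])}\le\bar\gamma$. No sign condition is imposed.

The *a priori data* are $n,r_0,L,M,T,t_1,E,\Phi,\bar\gamma$. Let $(\Omega_i,\gamma_i)$, $i=1,2$, satisfy these assumptions with the same $A,\Sigma,F$, the two domains lying on the same side of $A$. Let $u_i$ be the solutions of (1.1) for the same flux.

**Theorem 2.1.** *Let $0<\beta<2$. There are $\Phi_*,\tau_0>0$, depending only on $\beta$ and the a priori data, with the following property. If $g$ satisfies (2.1), (2.2) with $\tau\ge\tau_0$, and*
$$\|u_1-u_2\|_{L^2(\Sigma\times(t_1,T))}\le\varepsilon<1,\tag{2.3}$$
*then*
$$d_{\mathcal H}(\overline\Omega_1,\overline\Omega_2)\le\eta:=C|\log\varepsilon|^{-\beta}.\tag{2.4}$$
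*Moreover, for $P\in I_1$, $Q\in I_2$ with $|P-Q|\le2\eta$, and $t\in[t_1,T]$,*
$$|\gamma_1(P,t)-\gamma_2(Q,t)|\le C|\log\varepsilon|^{-\beta/8}.\tag{2.5}$$
*The constant $C$ depends only on $\beta$, $\tau$ and the a priori data.*

The simplest example is $g=(1-e^{\tau(t-t_1)})\psi$. Another is $g_1-(e^{\tau(t-t_1)}-1)_+\psi$, where $g_1\ge0$ is the first flux of [5]. It agrees with $g_1$ until $t_1$, as the second flux of [5] must. With this choice the first measurement can be discarded.

One can also choose a flux independently of $\beta$ and of the a priori bounds. Let $F$ be the closure of a nonempty open subset of $A$. Let $\mathcal X$ be the space of continuous functions on $F\times[0,T]$ vanishing at $t=0$, with the sup norm.

**Corollary 2.2.** *For every $g$ in a dense $G_\delta$ subset of $\mathcal X$, the values of $u$ on $\Sigma\times(0,T)$ determine $\Omega$ and $\gamma$. Estimate (2.4) holds for all $\beta<2$ and all a priori bounds, with the error measured on $\Sigma\times(0,T)$ and $C$ depending also on $g$.*

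**Theorem 2.3.** *If the impedances do not depend on $t$, the values of $u$ on $\Sigma\times(0,T)$ determine $\Omega$ and $\gamma$ for every flux $g\not\equiv0$. If also $0\le g\le E$ and $\int_0^{T/4}\!\int_Ag\ge\Phi$, then (2.4) holds with $\beta=1/(2n)$, the error being measured on $\Sigma\times(0,T)$.*

**Theorem 2.4 (Optimality).**

(a) *In every dimension, (2.4) is false in general for $\beta>2$.*

(b) *Let $A$ be the connected boundary of a smooth bounded domain, and let $g\ge0$ be any flux not identically zero on $A\times(0,t_1)$. There are two different spherical cavities, with smooth positive impedances, for which $u_1=u_2$ on $A\times[t_1,T]$.*

(c) *In the plane there are two different cavities with analytic boundaries, positive $C^1$ impedances, and a smooth flux $g\not\equiv0$, for which $u_1=u_2$ on $A\times[0,T]$.*

By (b), a flux of constant sign is insufficient on the observation interval of [5]. By (c), "generic" cannot be replaced by "nonzero" in Corollary 2.2. We do not settle the endpoint $\beta=2$, the best exponent in (2.5), or uniqueness for time dependent impedances from a nonnegative flux observed from $t=0$.

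## 3. Proof of Theorem 2.1

Constants $C,c$ may depend on the a priori data, on $\tau$ and on the exponents chosen. Constants $C_0,c_0$ depend on the a priori data only. Besides the comparison principle we use two standard facts.

**(F1)** Consider the heat equation with bounded drift and $L^p$ right-hand side near a $C^{1,1}$ boundary. Under a homogeneous Dirichlet, Neumann or Robin condition with $C^{0,1}$ coefficient, local $W^{2,1}_p$ estimates hold up to the boundary for $1<p<\infty$ [14, Ch. VII]. In particular $u$ is bounded in $C^{1,\alpha}$ away from $F$, for every $\alpha<1$. Positive solutions of the homogeneous Neumann problem satisfy the scale invariant Harnack inequality up to the boundary, by flattening, reflection and [3].

**(F2)** For time independent $\gamma$, the Robin heat kernel satisfies, for bounded $s>0$ and $j,k\in\{0,1\}$,
$$R(x,y,s)\ge c_0s^{-n/2}e^{-C_0|x-y|^2/s},\qquad|\partial_s^j\nabla_x^kR|\le C_0s^{-\frac{n+k}2-j}e^{-c_0|x-y|^2/s}.$$
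Indeed, division by the first eigenfunction gives a Neumann problem with a weight bounded above and below. Its two-sided Gaussian bounds are in [12], and the derivative bounds follow from (F1).

Let $d_i$ be the signed distance to $\partial\Omega_i$, positive in $\Omega_i$. Fix $r_1<r_0/4$, depending on $r_0,L$, such that $d_i$ is uniformly $C^{1,1}$ in $\{|d_i|\le2r_1\}$. Then every boundary point has interior and exterior tangent balls of radius $r_1$, and $\{d_i>s\}$ is connected for $0<s\le r_1$.

For $\sigma<r_1/8$, let $G_\sigma$ be the component of $\{\min(d_1,d_2)>\sigma\}$ containing $P_0-\frac{r_1}4\nu(P_0)$. Since $A$ is connected, $G_\sigma$ contains all points $y-s\nu(y)$ with $y\in A$, $\sigma<s\le r_1$, and $d_1=d_2$ at these points.

Let $\delta$ be the largest radius of a ball contained in $\Omega_1\setminus\overline\Omega_2$ or in $\Omega_2\setminus\overline\Omega_1$, with $\delta=0$ if there is none.

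**Lemma 3.1.** *If $\delta<r_1/4$, then $d_{\mathcal H}(\overline\Omega_1,\overline\Omega_2)\le2\delta$, and in $\{|d_1|<r_1/4\}$*
$$|d_1-d_2|\le2\delta,\qquad|\nabla d_1-\nabla d_2|\le C\sqrt\delta.$$

*Proof.* Truncate $d_i$ to $[-r_1,r_1]$ and suppose $d_1(x)>d_2(x)$. There are balls of radius $r_1$, one inside $\Omega_1$ and one outside $\Omega_2$, with centres within $r_1-d_1(x)$ and $r_1+d_2(x)$ of $x$. Their intersection contains a ball of radius $(d_1-d_2)(x)/2$. So the truncated distances differ by at most $2\delta$. The gradient bound follows by interpolation. ∎

Put $U=u_1-u_2$.

**Proposition 3.2 (Stability from Cauchy data).** *Let $g$ be any flux, let $C,c$ depend also on $\|g\|_\infty$, and assume (2.3) with $\varepsilon$ small.*

(i) *For each $\sigma<r_1/8$, $|U|+|\nabla U|\le C_\sigma\varepsilon^{c_\sigma}$ in $G_\sigma\times[t_1+|\log\varepsilon|^{-1/2},T]$.*

(ii) *Let $0<\vartheta<1$ and $r=|\log\varepsilon|^{-\vartheta}$. If $\delta$ and $\varepsilon$ are small enough, depending on $\vartheta$, then*
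$$|U|+|\nabla U|\le Cr^{10}\quad\text{in }\{\min(d_1,d_2)\ge r/2\}\times[t_1+2\sqrt r,T-2\sqrt r].$$

The next statement concerns one domain, so we drop the index. Let $\Omega'=\{x\in\Omega:\operatorname{dist}(x,F)>r_1/2\}$, and let $\mathfrak d$ solve $\Delta\mathfrak d=-1$ in $\Omega$, $\mathfrak d=0$ on $\partial\Omega$. Then $\mathfrak d\in W^{2,p}$ for all $p<\infty$, and $\mathfrak d$ is comparable to $d$ by Hopf's lemma. We extend $\mathfrak d$ to a $C^{1,\alpha}$ function on $\mathbb R^n$. It remains comparable to $d$ in a thin exterior collar.

**Proposition 3.3 (The nodal surface).** *Given $\varkappa>0$, there are $\Phi_*,\tau_0>0$ such that the following holds for the flux (2.1) with $\tau\ge\tau_0$. For $x\in\Omega'$, the function $u(x,\cdot)$ has exactly one zero $\theta(x)$ in $[t_1,T]$. The function $\theta$ is smooth, and*
$$\tau^{-1}\le\theta-t_1\le C_0\tau^{-1/2},\qquad|u(x,t)|\ge c|t-\theta(x)|\quad(t_1\le t\le T).\tag{3.1}$$
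*Set $V(x)=\nabla u(x,\theta(x))$, $a(x)=-u_t(x,\theta(x))$ and $b=V\cdot\nabla\mathfrak d/\mathfrak d$. Then*
$$a\ge c_0\tau\ge1,\qquad\nabla\theta=V/a,\qquad-C\le b\le\varkappa\tau,\tag{3.2}$$
$$|\operatorname{div}V+a|\le\big(C_0|V|^2|\log d|+C|V|\big)/a.\tag{3.3}$$
*For every $\alpha\in(0,1)$,*
$$|V|\le C,\qquad|\nabla V|\le Cd^{\alpha-1},\qquad|V\cdot\nabla d|\le Cd^\alpha\ \text{ where }d<r_1.\tag{3.4}$$
*Finally, with $\varpi=|x-y|+|\theta(x)-\theta(y)|^{1/2}$,*
$$|a(x)-a(y)|\le C\varpi^{1/5},\qquad|b(x)-b(y)|\le C\varpi^\alpha.\tag{3.5}$$

*Proof of Theorem 2.1.* We may assume that $\varepsilon$ is small. Choose
$$\max(\beta,\tfrac32)<\beta_1<\beta_2<\tfrac{6+\beta_1}4<2.$$
Then choose $\alpha<1$ and an integer $q\ge2$ with
$$\beta_2\le\min\big\{2\alpha,\ 1+\tfrac\alpha4(2+\beta_1)\big\},\qquad q\beta_2\ge\beta_1(q+n)+1.$$
Apply Proposition 3.3 with $\varkappa=c_0/(4q)$. Increase $\tau_0$ so that $16C_0^2\le\sqrt{\tau_0}$ and $t_1+2C_0/\sqrt{\tau_0}<T$.

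*Step 1: $\delta\to0$ uniformly as $\varepsilon\to0$.* Let $\Theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The function
$$\zeta_\sigma=\Theta(d_1/\sigma)-\mathbf 1_{G_\sigma}\Theta(\min(d_1,d_2)/\sigma)$$
is Lipschitz, nonnegative, and supported in $\Omega_1$. It vanishes within distance $r_1$ of $F$ and equals $1$ on $\{d_1>2\sigma\}\setminus\Omega_2$.

Its gradient is a combination, with coefficients $O(1/\sigma)$, of $\nabla d_1$ on $\{\sigma<d_1<2\sigma\}$ and of $\nabla d_2$ on $G_\sigma\cap\{d_2<2\sigma\}$. These sets have measure $O(\sigma)$. At their points away from $F$, the boundary condition at the nearest $y\in\partial\Omega_i$ gives
$$|\nabla u_1\cdot\nabla d_i-\gamma_i(y,t)u_1|\le C(\sigma^\alpha+\omega_\sigma),\tag{3.6}$$
where $\omega_\sigma$ is the supremum of $|U|+|\nabla U|$ over $G_\sigma$ and the times considered. At $t=\theta_1(x)$ the term with $\gamma_i$ vanishes. Hence $\int|V_1\cdot\nabla\zeta_\sigma|\le C(\sigma^\alpha+\omega_\sigma)$.

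Let $K=4C_0|\log\sigma|$. For small $\sigma$, (3.1)–(3.3) give, where $d_1>\sigma$,
$$-\operatorname{div}\big(e^{-K(\theta_1-t_1)}V_1\big)=e^{-K(\theta_1-t_1)}\Big(\frac{K|V_1|^2}{a_1}-\operatorname{div}V_1\Big)\ge\tfrac12\sigma^{1/4}.$$
Multiplying by $\zeta_\sigma$ and integrating by parts, we obtain
$$|\{d_1>2\sigma\}\setminus\Omega_2|\le C\sigma^{-1/4}(\sigma^\alpha+\omega_\sigma).$$
The same holds with the indices exchanged. By Proposition 3.2(i), the claim follows on letting first $\varepsilon\to0$ and then $\sigma\to0$.

*Step 2: proof of (2.4).* Let $r_\varepsilon=|\log\varepsilon|^{-\beta/\beta_1}$. By Lemma 3.1 it suffices to show $\delta\le r_\varepsilon^{\beta_1}$. Suppose not, and set $r=\delta^{1/\beta_1}>r_\varepsilon$, which is small by Step 1. We may assume that $\Omega_1\setminus\overline\Omega_2$ contains a ball of radius $\delta$.

In the collar $\{|d_1|<r/4\}$ define
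$$\xi=\nabla d_1,\qquad x'=x+r\xi(x),\qquad x''=x+2r\xi(x),\qquad\mathcal Ef(x)=2f(x')-f(x'').$$
The points $x',x''$ have depth at least $r/2$ in both domains. Taylor's formula and the Lipschitz continuity of $\xi$ give
$$\mathcal E\mathfrak d_i=\mathfrak d_i+O(r^{1+\alpha}),\qquad\nabla\mathcal E\mathfrak d_i=\mathcal E\nabla\mathfrak d_i+O(r^{1+\alpha}).$$
Let $\phi=\min(\mathcal E\mathfrak d_1,-\mathcal E\mathfrak d_2)$ and $\mu=Cr^{\beta_2}$, with $C$ large. Then $D=\{\phi>\mu\}$ lies in $\Omega_1\setminus\overline\Omega_2$. It is therefore at distance at least $r_1$ from $F$ and relatively compact in the collar. Since $\mu=o(\delta)$,
$$\phi-\mu\ge c\delta\quad\text{on a ball of radius }\delta/2.\tag{3.7}$$

Put $W=\mathcal EV_1$. We estimate $W\cdot\nabla\phi$ in $D$. At $x'$ and $x''$, Proposition 3.2(ii) and (3.1) give $|\theta_1-\theta_2|\le Cr^{10}$. Hence $W=\mathcal EV_2+O(r^2)$.

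By (3.4) and Lemma 3.1, $|V_i\cdot\xi|\le Cr^{\beta_1/2}$ on the segment $[x',x'']$. Thus $|\theta_i(x')-\theta_i(x'')|\le Cr^{1+\beta_1/2}$, and (3.5) yields
$$|b_i(x')-b_i(x'')|\le Cr^{\beta_2-1}.$$
We now use the identity
$$\mathcal E(fh)=\mathcal Ef\,\mathcal Eh-2\big(f(x')-f(x'')\big)\big(h(x')-h(x'')\big).$$
Both $V_i$ and $\nabla\mathfrak d_i$ vary by $O(r^\alpha)$ on the segment, so
$$W\cdot\nabla\mathcal E\mathfrak d_i=\mathcal E(b_i\mathfrak d_i)+O(r^{2\alpha})=b_i(x')\,\mathcal E\mathfrak d_i+O(r^{\beta_2}).$$
By (3.2),
$$W\cdot\nabla\phi\le\varkappa\tau\phi+C\mu\quad\text{a.e. in }D.\tag{3.8}$$

Next we estimate the divergence. The maps $x\mapsto x'$ and $x\mapsto x''$ have differential $\mathrm{Id}+O(r)$. So (3.4) gives
$$\operatorname{div}W=\mathcal E(\operatorname{div}V_1)+O(r^\alpha),\qquad V_1(x'),\,V_1(x'')=W+O(r^\alpha).$$
Write $a=a_1(x')$. By (3.3) and (3.5), as $r\to0$,
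$$\operatorname{div}W\le-a+\frac3a\big(C_0|W|^2|\log r|+C|W|\big)+o(1),\qquad W\cdot\nabla[\theta_1(x')]=\frac{|W|^2}a+O(r^\alpha).$$
Let $m(x)=\exp\big(-4C_0|\log r|(\theta_1(x')-t_1)\big)$, so that $r^{1/4}\le m\le1$. For small $r$ we get
$$-\operatorname{div}(mW)\ge\tfrac12c_0\tau m\quad\text{in }D.\tag{3.9}$$

Test (3.9) with $(\phi-\mu)_+^q$ and use (3.8):
$$\tfrac12c_0\tau\int m(\phi-\mu)_+^q\le q\varkappa\tau\int m(\phi-\mu)_+^q+C\mu\int m(\phi-\mu)_+^{q-1}.$$
Since $q\varkappa=c_0/4$, Hölder's inequality gives $\int m(\phi-\mu)_+^q\le C\mu^q$. By (3.7),
$$r^{1/4+\beta_1(q+n)}\le Cr^{q\beta_2}.$$
For small $r$ this contradicts the choice of $q$.

*Step 3: proof of (2.5).* Let $r=r_\varepsilon$ and $x=P-r\nu_1(P)$. Lemma 3.1 gives $d_2(x)\ge r/2$ and $|\nu_1(P)-\nu_2(Q)|\le Cr^{3/4}$. For $t'\in[t_1+2\sqrt r,T-2\sqrt r]$, the two Robin conditions, (F1) and Proposition 3.2(ii) imply
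$$|\gamma_1(P,t')-\gamma_2(Q,t')|\,|u_1(x,t')|\le Cr^{3/4}.$$
Given $t\in[t_1,T]$, choose such a $t'$ with $|t-t'|\le C\sqrt r$ and $|t'-\theta_1(x)|\ge\sqrt r$. By (3.1) and the Hölder continuity of $\gamma_i$, the left side of (2.5) is at most $Cr^{1/4}\le C|\log\varepsilon|^{-\beta/8}$. ∎

*Proof of Corollary 2.2.* Fix $\beta$ and the bounds on the domains and impedances. Fluxes vanishing near $t=0$ are dense in $\mathcal X$. If such a flux vanishes on $[0,2t_1]$, add to it a small positive multiple of
$$\big(t+e^{-\tau t_1}-e^{\tau(t-t_1)}\big)\mathbf 1_F,$$
with $\tau$ large. After division by that multiple, all nearby fluxes satisfy the hypotheses of Theorem 2.1 on the interval $[0,2t_1]$. So (2.4) holds on a dense open set. Intersect these sets over countably many choices of $\beta$ and of the bounds. Intersect also with the dense $G_\delta$ set of fluxes that vanish on no time interval.

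Equal data now imply $\Omega_1=\Omega_2$ and $u_1=u_2$. If $\gamma_1\ne\gamma_2$ on an open part of the lateral boundary, then $u_1=\partial_\nu u_1=0$ there. By unique continuation $u_1$, and hence $g$, vanishes on a time interval, which is excluded. ∎

*Proof of Theorem 2.3.* We use a form of the classical Lagrange identity. For $t\le T/2$ let
$$Z=\int_0^t\big[u_1(t+s)\nabla u_1(t-s)-u_1(t-s)\nabla u_1(t+s)\big]ds.$$
Then $\operatorname{div}Z=u_1(\cdot,t)^2$. When (3.6) is inserted in $Z\cdot\nabla d_i$, the terms with $\gamma_i$ cancel. Testing with $\zeta_\sigma$ gives
$$\int_{\{d_1>2\sigma\}\setminus\Omega_2}u_1(\cdot,t)^2\le C(\sigma^\alpha+\omega_\sigma).\tag{3.10}$$
Since $U=0$ for negative times, Proposition 3.2 applies with $t_1=-1$.

For uniqueness, shift time so that $g$ vanishes on no interval $(0,t)$. If $\Omega_1\setminus\overline\Omega_2\neq\emptyset$, then (3.10) with $\omega_\sigma=0$ and spatial analyticity give $u_1=0$ for $t\le T/2$, a contradiction. By symmetry $\Omega_1=\Omega_2$, and $\gamma_1=\gamma_2$ as in the previous proof.

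Under the additional assumptions, $u_i(\cdot,T/3)\ge c$ by (F2). Hence $(\delta-2\sigma)_+^n\le C(\sigma^\alpha+\omega_\sigma)$. Proposition 3.2(i) shows that $\delta$ is small. Then (ii), with $\sigma=|\log\varepsilon|^{-3/4}$ and $\alpha=2/3$, gives the estimate. ∎

## 4. Proofs of Propositions 3.2 and 3.3

A caloric function bounded by $B$ in $B_\rho(x)\times(t-\rho^2,t]$ extends, at time $t$, holomorphically to a complex ball of radius $c\rho$, with bound $CB$. This follows by cutting it off and representing it through the Gaussian kernel $\Gamma$. By the two-constants theorem, a bound $\epsilon B$ on one real ball of a chain then gives a bound $C\epsilon^cB$ on the next.

*Proof of Proposition 3.2.* (i) Let $\ell=|\log\varepsilon|^{-1/2}$ and fix $t\in[t_1+\ell,T]$. Take a product cutoff $\chi$ supported in $B_{2r_1}(P_0)\times(t-\ell,t]$ and equal to $1$ on $B_{r_1}(P_0)\times[t-\ell/2,t]$. Since $\partial_\nu U=0$ on $\Sigma$, Green's formula gives, at time $t$,
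$$\chi U\mathbf 1_{\Omega_1}=U'+U'',\qquad U''(x)=\int_{t-\ell}^t\!\int_{\Omega_1}U\big[(\chi_s+\Delta\chi)\Gamma+2\nabla\chi\cdot\nabla_y\Gamma\big]dy\,ds.$$
Here $\Gamma=\Gamma(x-y,t-s)$, and $U'$ is a sum of layer potentials involving only $U|_\Sigma$. Thus $|U'|\le C\varepsilon$ at distance at least $r_1/16$ from $\Sigma$.

The function $U''$ is holomorphic in the complex ball $|x-P_0|<r_1/2$ and bounded there by $Ce^{C/\ell}$. Outside $\overline\Omega_1$ it equals $-U'$. Hence $|U''|\le Ce^{C/\ell}\varepsilon^c\le C\varepsilon^{c/2}$ on a fixed ball around $P_0-\frac{r_1}4\nu(P_0)$, and the same bound holds there for $U$. A chain of at most $C\sigma^{-n}$ balls completes the proof.

(ii) Continue $u_i$ beyond $T$ with zero Neumann data. Then $U$ is bounded and caloric in $(\Omega_1\cap\Omega_2)\times\mathbb R$. Choose
$$1<p<p_1<\min(1/\vartheta,9/8),\qquad\Lambda=r^{-2-(p_1-p)}.$$
Let $k(t)=\Lambda k_0(\Lambda t)$, where $\hat k_0$ is a Gevrey function of order $4/3$, supported in $[-1,1]$ and equal to $1$ near $0$. Then $|k_0(t)|\le Ce^{-c|t|^{3/4}}$, and the moments of $k$ of positive order vanish.

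At depth at least $r/4$ we have $|\partial_t^jU|\le C_jr^{-2j}$. So, for every $j$,
$$|U-k*U|\le C_j(\Lambda r^2)^{-j}\quad\text{there}.\tag{4.1}$$
Fix $t$ in the stated interval. Part (i) and the decay of $k$ beyond $\sqrt r$ give, for fixed $\sigma$,
$$|k*U(\cdot,t)|\le C_\sigma\exp(-r^{-p_1})\quad\text{in }G_\sigma.\tag{4.2}$$

We use the classical lifting to a harmonic function. Bernstein's inequality gives $|\partial_t^j(k*U)|\le C\Lambda^j$. Hence
$$H(x,z)=\sum_{j\ge0}\frac{(-z^2)^j}{(2j)!}\partial_t^j(k*U)(x,t)$$
is harmonic in $(\Omega_1\cap\Omega_2)\times\mathbb R$, with $|H|\le Ce^{\sqrt\Lambda|z|}$.

Fix $\sin(\pi/2p)<\varsigma<1$ and a small $s_0>0$. Let $\min(d_1,d_2)(x)\ge r/4$. If $d_1(x)\ge s_0/8$, part (i) applies directly. Otherwise put $\xi=\nabla d_1(x)$ and $x_0=x-\frac r4\xi$. For small $\delta$, Lemma 3.1 gives $d_i(x_0+s\xi)\ge\varsigma s$ for $0<s\le s_0$.

By Poisson's formula, the restriction of a harmonic function to a diameter of a ball extends holomorphically to the complex disc of the same radius. It is bounded on smaller discs by a multiple of its supremum. Therefore $f(\zeta)=H(x_0+\zeta\xi,0)$ is holomorphic in
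$$\mathcal S=\bigcup_{0<s\le s_0}\{|\zeta-s|<s\sin(\pi/2p)\},\qquad\text{with }|f(\zeta)|\le Ce^{C\sqrt\Lambda\operatorname{Re}\zeta}.$$
Near $0$ the set $\mathcal S$ is a sector of opening $\pi/p$. So the slit $[s_0/2,s_0]$ has harmonic measure at least $cr^p$ at $\zeta=r/4$. Estimate (4.2) holds on the slit, and the two-constants theorem for $fe^{-C\sqrt\Lambda\zeta}$ gives
$$|k*U(x,t)|\le C\exp\big(Cr^{-(p_1-p)/2}-cr^{-(p_1-p)}\big).$$
With (4.1), this shows that $|U|\le Cr^{30}$ at depth at least $r/4$. Interpolation with $|\nabla^2U|\le Cr^{-2}$ gives the gradient bound. ∎

*Proof of Proposition 3.3.* In Steps 1–3 all constants are independent of $\tau$. Let $S(\gamma,f)$ denote the caloric function with $\partial_\nu S+\gamma S=f$ that vanishes for $t\le-1$. Here $\gamma$ is continued by $\gamma(\cdot,0)$ to $t<0$, and $g_0$ by zero. Then
$$u=w-v,\qquad w=S(\gamma,g_0),\qquad v=S(\gamma,f),\qquad f=e^{\tau(t-t_1)}\psi\mathbf 1_{\{t>0\}}.$$

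*Step 1: size and time shifts.* Compare with the constant impedances $\pm\bar\gamma$ and use (F2). For small $\Phi_*$, large $\tau$ and $t\in[3t_1/4,T]$,
$$c\le w\le C,\qquad e^{\tau(t-t_1)-C\sqrt\tau}\le v\le C\tau^{-1/2}e^{\tau(t-t_1)}\quad\text{in }\overline\Omega.\tag{4.3}$$
For the lower bound on $v$, keep only the flux between the times $t-2\tau^{-1/2}$ and $t-\tau^{-1/2}$. Consequently $\lambda=v/w$ is less than $1/2$ on $[t_1,t_1+1/\tau]$ and greater than $2$ on $[t_1+C_0\tau^{-1/2},T]$.

We claim that, as $\tau\to\infty$,
$$v(x,t+s/\tau)=e^sv(x,t)(1+o(1)),\tag{4.4}$$
uniformly for $x\in\overline\Omega$, $t_1\le t\le(t_1+T)/2$, bounded $s$, and all admissible configurations.

Let $\varphi(k)=\log S(\gamma-k,f)(x,t)$ for $k\in\mathbb R$. This function is nondecreasing. It is also convex, because the geometric mean of two such solutions is a supersolution for the mean value of $k$. By (4.3), $\varphi(k)-\varphi(0)\le C\sqrt\tau+C(k)$, with $C$ independent of $k$. For $0<k'\le k$ it follows that
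$$|\varphi(\pm k')-\varphi(0)|\le\frac{k'}k\big(C\sqrt\tau+C(k)\big).$$
Take $k'=\bar\gamma\sqrt{|s|/\tau}$. The right side tends to $0$ if we let first $\tau\to\infty$ and then $k\to\infty$.

Now $e^{-s}v(\cdot,\cdot+s/\tau)$ has an impedance within $k'$ of $\gamma$ and a flux within $O(e^{-\tau t_1})$ of $f$. The latter error is negligible by (4.3). The comparison principle gives (4.4).

*Step 2: regularity of $\lambda$.* Away from $F$,
$$\lambda_t-\Delta\lambda=B\cdot\nabla\lambda,\qquad\partial_\nu\lambda=0,\qquad B=2\nabla\log w.$$
By (F1), $B$ is bounded in $C^{0,\alpha}$ and $\nabla B$ in every $L^p$. We show that a local bound on $\lambda$ gives local bounds on
$$\lambda\ \text{ and }\ Q:=\nabla\lambda\cdot\nabla\mathfrak d\ \text{ in }C^{1,\alpha},\qquad\lambda_t\ \text{ in }C^{0,1/5}.\tag{4.5}$$

First, $\lambda\in W^{2,1}_p$ for all $p<\infty$ by (F1). Next, $Q$ vanishes on the boundary and
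$$Q_t-\Delta Q=\nabla(B\cdot\nabla\lambda)\cdot\nabla\mathfrak d-2\nabla^2\lambda:\nabla^2\mathfrak d\in L^p,$$
so (F1) applies to $Q$.

Finally, $\lambda(\cdot,\cdot+s)-\lambda$ is $O(s^{7/8})$ and solves the Neumann problem for the heat equation with right-hand side $O(s^{3/8})$. Its $C^{1,3/4}$ norm is therefore $O(s^{3/8})$. So the second differences of $\lambda$ in time are $O(s^{5/4})$, and $\lambda_t$ is $\frac14$-Hölder in $t$. Interpolation with the bound on $\nabla\lambda$ gives the exponent $1/5$ in $x$.

The bounds (4.5) remain uniform after a parabolic dilation by $\sqrt\tau$, with $\mathfrak d$ replaced by $\sqrt\tau\,\mathfrak d$. Indeed, the local $L^p$ norms of the rescaled $\nabla B$ and $\nabla^2\mathfrak d$ tend to zero for large $p$.

*Step 3: blow-up.* We show that, for large $\tau$, at all points with $x\in\Omega'$, $t\ge t_1$ and $\frac12\le\lambda\le2$,
$$\lambda_t\ge\tau/4,\qquad wQ/\mathfrak d\ge-\varkappa\tau.\tag{4.6}$$
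Otherwise take a sequence of counterexamples with $\tau\to\infty$, and dilate by $\sqrt\tau$ around the offending points. By (4.4) and Harnack's inequality, the rescaled $\lambda$ are locally bounded above and below.

By (4.5), a subsequence converges, together with its first derivatives, to a positive caloric function. The limit is defined in the whole space, or in a half-space $\{y_n>0\}$ with Neumann condition. In the second case we reflect it evenly. By (4.4) it has the form $e^s\phi(y)$. Thus $\lambda_t/(\tau\lambda)\to1$, which gives the first inequality.

Moreover $\Delta\phi=\phi>0$ in $\mathbb R^n$. By [6], every such function has the form $\int_{S^{n-1}}e^{\omega\cdot y}d\mu(\omega)$ with $\mu\ge0$. Hence $\phi$ is convex.

If $\sqrt\tau\,d\to\infty$ at the chosen points, then $|Q|/\mathfrak d\le C\sqrt\tau/d=o(\tau)$. In the half-space case, the rescaled $Q$ and $\mathfrak d$ vanish on the boundary and converge in $C^1$ to $c\,e^s\partial_n\phi$ and $c\,y_n$. So $Q/(\tau\mathfrak d)$ tends to a value of $\partial_n\phi/y_n$, interpreted as $\partial_n^2\phi$ when $y_n=0$. This is nonnegative, because $\phi$ is convex and even in $y_n$. This proves (4.6).

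Since $u=w(1-\lambda)$, (4.3) and (4.6) give the existence, uniqueness and smoothness of $\theta$, as well as (3.1). At $t=\theta(x)$ we have $a=w\lambda_t$ and $b=-wQ/\mathfrak d$. The quotient $Q/\mathfrak d$ is in $C^{0,\alpha}$, since both functions are $C^{1,\alpha}$ and vanish on the boundary. So (3.2) and (3.5) follow from (4.5) and (4.6).

*Step 4: the divergence.* Fix $x\in\Omega'$ and $t=\theta(x)$. Let $R$ be the heat kernel of the frozen impedance $\gamma(\cdot,t)$. Then
$$u(x,t')=\int_0^{t'}\!\!\int_{\partial\Omega}R(x,y,t'-s)\big[g+(\gamma(y,t)-\gamma(y,s))u\big](y,s)\,dy\,ds.$$
Because $u(x,t)=0$, for $s\le t$ we have
$$|u(y,s)|\le|V(x)||x-y|+C(|x-y|^2+t-s)^{3/4}.$$
Also $|\gamma(y,t)-\gamma(y,s)|\le\bar\gamma\sqrt{t-s}$, and $g$ is supported away from $x$. Differentiating and using (F2), we obtain
$$|\nabla u_t(x,t)|\le C+C_0|V|\int_0^Te^{-c_0d(x)^2/s}\frac{ds}s+C\int_0^Ts^{-3/4}ds\le C_0|V||\log d|+C.$$
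Since $\nabla V=\nabla^2u+\nabla u_t\otimes V/a$, taking the trace gives (3.3). Finally, (3.4) follows from the $C^{1,\alpha}$ bound, the resulting interior estimate $|\nabla^2u|\le Cd^{\alpha-1}$, and the boundary condition. ∎

## 5. Proof of Theorem 2.4 (Optimality)

*Proof of (a).* The example is in the spirit of [1]. Let $\varphi$ be the polar angle in the $(x_1,x_2)$-plane. Let $\chi\ge0$ be a smooth function on the unit sphere, independent of $\varphi$, with maximum $1$, and vanishing near $\{x_1=x_2=0\}$. For large integers $k$ set
$$\Omega_{1,2}=\{1\pm k^{-2}\chi(x/|x|)\cos k\varphi<|x|<3\}.$$
Take $A=\Sigma=\partial B_3$, $\gamma_i=0$, and any flux $g=g(t)$. The a priori bounds are uniform in $k$, and $d_{\mathcal H}(\overline\Omega_1,\overline\Omega_2)\ge ck^{-2}$.

The rotation by $\pi/k$ exchanges the domains, so $U$ has only angular frequencies of modulus at least $k$. Let $\zeta=\zeta_0(|x|)e^{k(|x|-2)/6}$, where $\zeta_0$ is a cutoff equal to $0$ below $3/2$ and to $1$ above $2$. Then $\int|\nabla(\zeta U)|^2\ge\frac{k^2}9\int\zeta^2U^2$, while
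$$\frac12\frac d{dt}\int\zeta^2U^2+\int|\nabla(\zeta U)|^2=\int|\nabla\zeta|^2U^2\le\frac{k^2}{36}\int\zeta^2U^2+Ck^2.$$
The trace inequality gives $\|U\|_{L^2(A\times(0,T))}\le Cke^{-k/6}$. So (2.4) forces $\beta\le2$. ∎

*Proof of (b).* Let $A=\partial\hat\Omega$. After scaling and translation we may assume $\overline B_2\subset\hat\Omega$. For small $s\ge0$, let $u^s$ be the solution in $\hat\Omega\setminus\overline B_{1+s}$ with impedance $1$. Choose $t'<t''<t_1$ so that $u^0\ge c>0$ for $t\ge t'$.

The difference $e=u^s-u^0$ has zero flux on $A$, and its Robin data on $\partial B_{1+s}$ are $O(s)$ in every $C^k$. It therefore extends smoothly into the cavity, vanishing for $t\le0$, with norm $O(s)$ in every $C^k(B_2\times[0,T])$.

Let $\zeta(t)$ be a cutoff equal to $1$ for $t\le t'$ and to $0$ for $t\ge t''$. Solve
$$(\partial_t-\Delta)\hat e=\zeta(\partial_t-\Delta)e+f\quad\text{in }\hat\Omega,$$
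with zero initial and Neumann data. The Neumann heat equation is null controllable from any ball, in any time, with $L^2$ control bounded by a constant times the $L^2$ norm of the initial state [10]. So we can choose $f$ supported in $B_{1/2}\times[t'',t_1]$, of norm $O(s)$, such that $\hat e=0$ for $t\ge t_1$.

Set $u_1=u^0$ and $u_2=u^0+\hat e$. The function $u_2$ is caloric outside $\overline B_{1+s}$. It equals $u^s$ for $t\le t'$ and $u_1$ for $t\ge t_1$. On $\partial B_{1+s}$, the impedance $\gamma_2=-\partial_\nu u_2/u_2$ equals $1$ up to time $t'$, and is smooth and $1+O(s)$ afterwards. ∎

*Proof of (c).* The notation in this proof is independent of the previous sections. Write points of the plane as $e^y(\cos x,\sin x)$, and let $p=2+y$. A function $p\lambda$ is caloric exactly when
$$p^2e^{2y}\lambda_t=\operatorname{div}(p^2\nabla\lambda),\tag{5.1}$$
with derivatives taken in $(x,y)$. Let $q\ge1$ be the absolute integer found in Step 4. Set $N=50q$ and $h=(4N)^{-1}\sin^{2N}x$, so that $|h'|\le1/2$. Define
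$$\Omega_1=\{-h<y<1\},\qquad\Omega_2=\{0<y<1\},\qquad A=\{y=1\}.$$
We construct one caloric function in $\Omega_1$, vanishing at $t=0$, that satisfies Robin conditions on both $I_1$ and $I_2$. It grows from zero near the points where these curves touch.

For large $j$ put
$$\rho=j^{-1/(2q)},\quad\delta=\rho^{2N}=j^{-50},\quad\ell=j^{-2},\quad s_j=2\sum_{i\ge j}i^{-2},\quad S=\{-h<y<\delta\},\quad H=h+\delta.$$
Constants below are independent of $j$. For real $x$ and complex $|\zeta|\le\rho$,
$$|H(x+\zeta)/H(x)-1|+|H'(x+\zeta)-H'(x)|\le C|\zeta|/\rho.\tag{5.2}$$

We need a Harnack inequality in $S$. Let $j^3\le\kappa\le Cj^4$, and suppose $v>0$ satisfies
$$|\operatorname{div}(p^2\nabla v)|\le\kappa^2v,\qquad\partial_\nu v=0\ \text{ on }y=-h,\qquad|v_y|\le\kappa^2\delta v\ \text{ on }y=\delta.$$
*Then the values of $v$ at points within distance $1/\kappa$ are comparable.* To see this near $x=x_0$, flatten $S$ by $\eta=(\delta-y)H(x_0)/H(x)$, which is bi-Lipschitz by (5.2). In the weak formulation, write the boundary term as the integral of an $\eta$-derivative, using the factor $1-\eta/H(x_0)$. This produces a potential $O(\kappa^2)$ and first order coefficients $O(\kappa)$. Now reflect repeatedly in $\eta$ and apply [11, Theorem 8.20].

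*Step 1: building blocks.* Let $\lambda^0$ solve (5.1) in $S$, with $\lambda^0=1$ for $t\le s_{j+1}$ and
$$\partial_\nu\lambda^0=0\ \text{ on }y=-h,\qquad\lambda^0_y=j^6\delta\,\mathbf 1_J(t)\lambda^0\ \text{ on }y=\delta,\qquad J=[s_{j+1},s_{j+1}+\ell].$$
During $J$, the principal eigenvalue (the growth rate) is comparable to $j^6$. The upper bound follows from the trace inequality, and the lower bound from a test function of $x/\rho$. By the Harnack inequality, the maximum and minimum of the eigenfunction have ratio at most $e^{Cj^3}$. Comparison gives $1\le\lambda^0\le e^{Cj^4}$ at all times, and $\lambda^0\ge e^{cj^4}$ after $J$.

Let $\chi$ be the normalized bump $c\exp(-(s(1-s))^{-2})$ on $(0,1)$, which is Gevrey of order $3/2$. Put $\chi_\ell=\ell^{-1}\chi(\cdot/\ell)$ and $\lambda_j=\chi_\ell*\lambda^0$, the convolution being in time. Then
$$\lambda_j=1\ \ (t\le s_{j+1}),\qquad1\le\lambda_j\le e^{Cj^4},\qquad\lambda_j\ge e^{cj^4}\ \ (t\ge s_j).\tag{5.3}$$

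*Step 2: $p\lambda_j$ extends to a caloric function, bounded by $e^{Cj^4}$, in a $c\rho$-neighbourhood of $\overline S$.* Flatten by $y=\delta-\eta H(x)$ and replace $x$ by $x+\zeta$ in the coefficients, with complex $|\zeta|\le c\rho$. Let $m_\zeta$ be the resulting weight $p^2e^{2y}H$ of the time derivative. Multiplying test functions by $m_0/m_\zeta$, we obtain a holomorphic family of parabolic problems in $L^2(m_0)$. By (5.2), their forms are coercive up to $C(\rho^{-2}+j^6\mathbf 1_J)$ times the squared norm.

The solution is thus holomorphic in $\zeta$, with energy at most $e^{Cj^4}$. For real $\zeta$ it is the translate of $\lambda^0$. Hence the Cauchy data of $\partial_t^k\lambda_j$ on both curves bounding $S$ are holomorphic in $|\operatorname{Im}x|<c\rho$, and are bounded there by $e^{Cj^4}(Cj^2)^k(k!)^{3/2}$.

For fixed $t$, the function $\sum_k(-z^2)^k\partial_t^k(p\lambda_j)/(2k)!$ is therefore harmonic in $S\times\mathbb R$. Its Cauchy data are holomorphic and bounded by $e^{Cj^4}$ for $|z|\le1$. The Cauchy–Kovalevskaya theorem at scale $\rho$ continues it across both curves. Setting $z=0$ gives the extension, which is caloric by analyticity.

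*Step 3: relative bounds.* Let $\partial$ denote a tangential or time derivative. We claim that on $I_1\cup I_2$
$$|\partial\lambda_j|\le Cj^8\lambda_j,\qquad|\partial_\nu\lambda_j|+|\partial\partial_\nu\lambda_j|\le Cj^{-26}\lambda_j.\tag{5.4}$$
For $k\le2$ and any fixed $C'$ we have $|\chi_\ell^{(k)}|\le Cj^{8k}(\chi_\ell+e^{-C'j^4})$. So $|\partial_t^k\lambda_j|\le Cj^{8k}\lambda_j$, and the Harnack inequality applies to $\lambda_j(\cdot,t)$ at scale $j^{-4}$.

Suppose a function of $x$ is holomorphic and bounded by $e^{Cj^4}$ in a disc of radius $c\rho$, and bounded by $B\ge1$ on the concentric real interval of radius $j^{-4}$. On the concentric disc of radius $j^{-4}$, its Taylor polynomial of degree $j^4$ approximates it within $1$. By Bernstein's inequality for polynomials, its $k$-th derivative at the centre is at most $C_kj^{8k}B$.

Apply this along $I_1$ and along the lines $y=\mathrm{const}\in[0,\delta]$. Each tangential derivative of $\lambda_j$ or $\partial_t\lambda_j$ then costs at most a factor $Cj^8$. The same applies to $\tilde\lambda=\chi_\ell*(\mathbf 1_J\lambda^0)\le\lambda_j$ on $y=\delta$, so $|\partial\tilde\lambda|\le Cj^8\lambda_j$ there.

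On $I_1$ we have $\partial_\nu\lambda_j=0$. On $I_2$, (5.4) follows from
$$p^2\partial_y\lambda_j\big|_{y=0}=j^6\delta\,p^2\tilde\lambda\big|_{y=\delta}-\int_0^\delta p^2\big(e^{2y}\partial_t\lambda_j-\partial_x^2\lambda_j\big)dy.$$

*Step 4: approximation by global solutions.* We use the duality between approximation and unique continuation, as in [17]. Let $K_r=\{-h-r<y<r\}$ and $O=\{2\le|y|\le3\}$. Take $r=c\rho$ so that $v=p(\lambda_j-1)$ is caloric in $K_{4r}$. Cutting off, we have $v=\Gamma*f$ in $K_{2r}$, where $|f|\le e^{Cj^4}$ and $f$ is supported in $(K_{3r}\setminus K_{2r})\times[s_{j+1},T]$.

For $\varphi\in L^2(K_r\times(s_{j+1},T))$, let $\Psi$ be its backward heat potential. Outside $K_{3r/2}$, $\Psi$ is backward caloric and bounded by $C\rho^{-C}\|\varphi\|_2$.

Since $|h'|\le1/2$, each point of $K_{3r}\setminus K_{2r}$ is joined to $O$ by a radial chain of $O(|\log r|)$ balls, with an absolute implied constant. Smallness therefore propagates from $O$ with an exponent $\vartheta\ge c\rho^q=cj^{-1/2}$, where $q$ is absolute. With the sup norm taken over $O\times[s_{j+1},T]$,
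$$\Big|\iint v\varphi\Big|=\Big|\iint f\Psi\Big|\le e^{Cj^4}\|\varphi\|_2^{1-\vartheta}\|\Psi\|_\infty^\vartheta\le e^{-j^4}\|\varphi\|_2+e^{Cj^{9/2}}\|\Psi\|_\infty.$$
By the Hahn–Banach theorem, there is a measure on $O\times[s_{j+1},T]$, of mass at most $e^{Cj^{9/2}}$, whose heat potential is within $e^{-j^4}$ of $v$ in $L^2(K_r\times(s_{j+1},T))$.

Write this potential as $p\mu_j$. It vanishes for $t\le s_{j+1}$ and is caloric near $\overline\Omega_1$, with $C^k$ norms at most $C_ke^{Cj^{9/2}}$. Interior estimates give
$$\|\mu_j-(\lambda_j-1)\|_{C^2}\le j^{-26}\quad\text{near }I_1\cup I_2.\tag{5.5}$$

*Step 5: summation.* Let $m_j=e^{-c'j^5}$, with $c'$ so small that $m_{j+1}(\lambda_{j+1}-1)\ge m_j$ for $t\ge s_{j+1}$. This is possible by (5.3). For large $j_0$ put
$$\Lambda=\sum_{j\ge j_0}m_j\mu_j,\qquad\Lambda^*=\sum_{j\ge j_0}m_j(\lambda_j-1),\qquad u=p\Lambda.$$
The function $u$ is smooth and caloric near $\overline\Omega_1$, and vanishes for $t\le0$.

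Given $t>0$, let $k\ge j_0$ be the least index with $s_{k+1}<t$. Only the terms $j\ge k$ contribute, and on $I_1\cup I_2$ each satisfies
$$m_j\lambda_j\le m_j(\lambda_j-1)+m_{j+1}(\lambda_{j+1}-1)\le\Lambda^*.$$
For $j\ge2k$ we also have $j^8m_j\lambda_j\le2^{-j}m_k\le2^{-j}\Lambda^*$. Hence (5.4) and (5.5) give, on $I_1\cup I_2$,
$$\Lambda=\Lambda^*(1+O(k^{-25}))>0,\qquad|\partial\Lambda|\le Ck^9\Lambda,\qquad|\partial_\nu\Lambda|+|\partial\partial_\nu\Lambda|\le Ck^{-25}\Lambda.$$
So $\partial_\nu\Lambda/\Lambda$ and its first derivatives are $O(k^{-16})$, and they tend to $0$ as $t\to0$. Since $\partial_\nu p<0$ on $I_i$, the impedances
$$\gamma_i=-\frac{\partial_\nu p}p-\frac{\partial_\nu\Lambda}\Lambda$$
are positive and of class $C^1$ on $I_i\times[0,T]$. The function $u$ solves (1.1) in both $\Omega_1$ and $\Omega_2$, with the same flux $g=\partial_\nu u|_A$. This flux is not identically zero, because $u$ is not. ∎
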